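\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Sig}{\widetilde\Sigma}
\newcommand{\Ar}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\title{On the existence of constant mean curvature 1-immersions of surfaces into hyperbolic 3-manifolds: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

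\begin{document}
\maketitle

\begin{abstract}
Constant mean curvature (CMC) $1$-immersions of a closed surface of genus $\gen\geq2$ into hyperbolic $3$-manifolds can be sought as limits of (CMC) $c$-immersions with a prescribed Dolbeault class. By a fine analysis of bubbling, Tarantello and Trapani \cite{TT1} showed that in genus $3$ the limit exists when the class avoids the $2$-secant variety of the bicanonical curve, and that in genus $2$ it suffices to avoid the six Weierstrass points.

In this note we give a short, self-contained proof, valid in every genus, in which no bubble is ever examined. On discs of fixed size the conformal factor is comparable to the fourth power of the length of a holomorphic vector. Montel's theorem then produces the blow-up divisor, and Stokes' theorem gives the orthogonality condition of \cite{TT1}, with no restriction on the multiplicities.

Uniqueness off the secant variety follows from one pointwise identity. In genus $2$, an explicit family shows that the uniqueness stated in \cite{TT1} fails at the non-Weierstrass points of the bicanonical curve. There we prove uniqueness among metrics invariant under the hyperelliptic involution.
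\end{abstract}

\section{Introduction}

\blfootnote{MSC: 35J50, 35J61, 53C42, 32G15, 30F60. Keywords: CMC 1-immersions, Donaldson functional, blow-up divisor, secant varieties, radial gauge.}

Let $X$ be a closed Riemann surface of genus $\gen\geq2$, with hyperbolic metric $g_X$, holomorphic tangent bundle $E$ and space of holomorphic quadratic differentials $C_2(X)$. A conformal immersion of $X$ with constant mean curvature $c$ into a hyperbolic $3$-manifold has an induced metric $g=e^ug_X$ and a Hopf differential $\alpha$. In the normalization of \cite{TT1}, they satisfy the Gauss-Codazzi equations
\[
-\Delta u=2-2te^u-8\|\alpha\|^2e^{-u},\qquad \dbar\alpha=0,\qquad t=1-c^2 .
\]
Conversely, each solution determines such an immersion into a germ of hyperbolic $3$-manifold, see \cite{Uhl,Taubes}. As in \cite{TT1}, we identify the immersion with the pair $(u,\alpha)$. The case $c=1$ is that of Bryant surfaces \cite{Bryant}.

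Following Gon\c calves and Uhlenbeck \cite{GU}, we fix a Dolbeault class $[\beta]\in\mathcal H^{0,1}(X,E)$, with harmonic representative $\beta_0$, and require that
\begin{equation}\label{constraint}
*_E^{-1}(e^{-u}\alpha)\in[\beta],
\end{equation}
where $*_E$ is the Hodge operator of $g_X$. Thus $\alpha=e^u*_E(\beta_0+\dbar\eta)$ for a smooth section $\eta$ of $E$, and the problem becomes:
\begin{equation}\label{system}
\left\{\begin{array}{l}
\Delta u+2=2te^u+8e^u\|\beta_0+\dbar\eta\|^2,\\[2pt]
\dbar\big(e^u*_E(\beta_0+\dbar\eta)\big)=0 .
\end{array}\right.
\end{equation}

\begin{thmx}[\cite{GU,HLT}]\label{thmA}
For $t>0$ the system \eqref{system} has exactly one solution.
\end{thmx}

For $t=0$ the answer depends on the point $[\beta]_\PP\in\PP(\mathcal H^{0,1}(X,E))\simeq\PP(C_2(X)^*)$ defined by $[\beta]\neq0$. Let $\tau:X\to\PP(C_2(X)^*)$ be the Kodaira map, which sends $x$ to the evaluation at $x$. The $\nu$-secant variety $\Sig_\nu$ of $\tau(X)$ is the Zariski closure of the union of the linear spans of $\tau(x_1),\dots,\tau(x_\nu)$, with $x_1,\dots,x_\nu$ distinct. In particular $\Sig_1=\tau(X)$. When $\gen=2$ we denote by $j$ the hyperelliptic involution, whose fixed points are the six Weierstrass points.

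Tarantello \cite{Tar2} solved the problem for $\gen=2$ and $[\beta]_\PP\notin\tau(X)$. Tarantello and Trapani went further:

\begin{thmx}[\cite{TT1}, existence part of Theorems 1 and 2]
A (CMC) $1$-immersion satisfying \eqref{constraint} exists if $\gen=2$ and $[\beta]_\PP$ is not the image of a Weierstrass point, and also if $\gen=3$ and $[\beta]_\PP\notin\Sig_2$.
\end{thmx}

The core of \cite{TT1} is an orthogonality condition which $[\beta]$ must satisfy if the solutions of Theorem \ref{thmA} blow up as $t\to0^+$. It is proved there when all the blow-up masses $8\pi n$ have $n\leq2$, by describing the possible bubbling profiles on the basis of \cite{Tar1}, and it is conjectured in general. The sequel \cite{TT2} covers any genus by means of a weaker condition, in which a point of mass $8\pi n$ may count with multiplicity up to $2n-1$. It gives existence off a possibly larger subvariety.

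We prove the following.

\begin{thm}\label{thm1}
Let $\gen=2$ and $[\beta]\neq0$, and assume that $[\beta]_\PP\neq\tau(q)$ for every Weierstrass point $q$. Then there is exactly one (CMC) $1$-immersion which satisfies \eqref{constraint} and has $j$-invariant metric. Moreover:
\begin{enumerate}
\item[(i)] if $[\beta]_\PP\notin\tau(X)$, no other (CMC) $1$-immersion satisfies \eqref{constraint};
\item[(ii)] if $[\beta]_\PP\in\tau(X)$, there is a one-parameter family of (CMC) $1$-immersions satisfying \eqref{constraint}, with pairwise non-isometric metrics.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
Let $\gen\geq2$, $[\beta]\neq0$ and $[\beta]_\PP\notin\Sig_{\gen-1}$. Then there is exactly one (CMC) $1$-immersion of $X$ into a germ of hyperbolic $3$-manifold which satisfies \eqref{constraint}.
\end{thm}

For $\gen=3$, Theorem \ref{thm2} is Theorem 2 of \cite{TT1}. The orthogonality condition, for all multiplicities, is Theorem \ref{thm3} below.

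Theorem \ref{thm1} differs from Theorem 1 of \cite{TT1} in one respect. Unconditional uniqueness is asserted there, and part (ii) shows that this assertion is false when $[\beta]_\PP\in\tau(X)$. The same examples affect the uniqueness clause in Theorem 4 of \cite{TT1}, and the uniqueness result for $t=0$ which \cite{TT1} quotes from \cite{Tar2}. The existence statements of those papers are not affected.

\medskip
The proof rests on Lemma \ref{key}. The system \eqref{system} says that a certain unitary connection of rank two has curvature of size $te^u$, and $te^u\leq1$ by the maximum principle. Hence, on discs of \emph{fixed} size, the connection has a holomorphic frame which is almost unitary, however concentrated the solution may be. One row of this frame controls $u$. The other gives a small $\dbar$-primitive for a holomorphic multiple of $\beta_0+\dbar\eta$. This replaces all the rescalings and case distinctions of \cite{Tar1,Tar2,TT1,TT2}. We use no result of those papers, and we also reprove Theorem \ref{thmA}. Besides textbook facts on Riemann surfaces, we need only Trudinger's inequality and linear elliptic regularity.

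Several ideas are borrowed. The approximation $t\to0^+$, the blow-up divisor, Lemma \ref{approx}(a) and the use of $j$ come from \cite{Tar2,TT1}. The connection is the one in Hitchin's equations \cite{Hitchin} on the extension of $K_X^{1/2}$ by $K_X^{-1/2}$ with class $[\beta]$; this link is noted in \cite{HLT,TT1}. Lange and Narasimhan \cite{LN} expressed the stability of such extensions through secant varieties. So the existence in Theorem \ref{thm2} can also be viewed as a case of the Narasimhan-Seshadri theorem \cite{NS}; see \cite{LSX} for the same dictionary for spherical metrics. We do not invoke these results, but our strategy of extracting a destabilizing object from a limit with bounded curvature is that of Donaldson \cite{Don83}. The radial gauge and the construction of holomorphic frames by the Cauchy transform are classical, see \cite{UhlRem,DK}. The uniqueness argument is a scalar form of Donaldson's comparison of two hermitian metrics \cite{Don85}. The family in Theorem \ref{thm1}(ii) is an instance of the L\'opez-Ros deformation \cite{LR}, known for reducible Bryant surfaces from \cite{UY,RUY}.

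\section{Preliminaries}

In a holomorphic coordinate $z$ we write $g_X=e^{2u_X}|dz|^2$, so that $4(u_X)_{z\bar z}=e^{2u_X}$ and $\Delta=4e^{-2u_X}\partial_z\partial_{\bar z}$. We denote by $B_r$ the disc $\{|z|<r\}$. For $\gamma=b\,d\bar z\otimes\partial_z$ and $\alpha=h\,dz^2$ we have:
\[
\|\gamma\|=|b|,\quad \|\alpha\|=2e^{-2u_X}|h|,\quad *_E\gamma=-\tfrac i2e^{2u_X}\bar b\,dz^2,\quad \gamma\wedge\alpha=bh\,d\bar z\wedge dz .
\]
Hence $*_E$ is an antilinear isometry and $(*_E^{-1}\alpha')\wedge\alpha=\langle\alpha,\alpha'\rangle\,dA$. If $U=u+2u_X$ and $b$ is the coefficient of $\beta_0+\dbar\eta$, then \eqref{system} reads:
\begin{equation}\label{local}
U_{z\bar z}=2e^U|b|^2+\tfrac t2e^U,\qquad (e^Ub)_z=0 .
\end{equation}

From now on $[\beta]\neq0$ is fixed, and we set
\[
\ell(\alpha)=\int_X\beta_0\wedge\alpha,\qquad\alpha\in C_2(X).
\]
By Serre duality $\ell\neq0$, and a smooth form $\gamma$ lies in $[\beta]$ if and only if $\int_X\gamma\wedge\alpha=\ell(\alpha)$ for all $\alpha\in C_2(X)$. The point $[\beta]_\PP$ is the line spanned by $\ell$. Since $E$ has no holomorphic section other than $0$, the form $\dbar\eta$ determines $\eta$, and controls it by elliptic estimates.

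For an effective divisor $D$, let $Q(D)=\{\alpha\in C_2(X):\dv\alpha\geq D\}$. By the Riemann-Roch theorem, $\dim Q(D)=3(\gen-1)-\deg D$ when $\deg D\leq\gen-1$.

\begin{lemma}\label{approx}
Let $D$ be an effective divisor with $\deg D\leq\gen-1$.
\begin{enumerate}
\item[(a)] If $D_k\to D$ are effective divisors of the same degree, then every $\alpha\in Q(D)$ is a limit of elements $\alpha_k\in Q(D_k)$.
\item[(b)] If $\ell$ vanishes on $Q(D)$, then $[\beta]_\PP\in\Sig_{\gen-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hurwitz's theorem, any limit point of $Q(D_k)$ in the compact Grassmannian is contained in $Q(D)$. The dimensions agree, so $Q(D_k)\to Q(D)$, which gives (a).

For (b), add points to $D$ until its degree is $\gen-1$, and approximate it by divisors $D_k$ made of distinct points. The annihilators of $Q(D_k)$ converge to that of $Q(D)$. So $\ell$ is a limit of functionals vanishing on $Q(D_k)$, and these are linear combinations of the evaluations at the points of $D_k$.
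\end{proof}

When $\gen=2$ we shall use the following standard facts \cite{Miranda}. The map $j$ is an isometry of $g_X$. The divisors of the nonzero holomorphic $1$-forms are exactly the divisors $p+j(p)$. Finally, $j^*$ is the identity on $C_2(X)$, because this space is spanned by products of holomorphic $1$-forms, on which $j^*=-1$.

We also recall the compact form of Trudinger's inequality \cite[Theorem 2.46]{Aubin}: if $u_k\rightharpoonup u$ weakly in $H^1(X)$, then $e^{\pm u_k}\to e^{\pm u}$ in $L^p(X)$ for every $p<\infty$.

\section{The Donaldson functional and the statement of the main results}

The system \eqref{system} is the Euler-Lagrange system of the Donaldson functional
\[
F_t(u,\eta)=\int_X\Big(\frac{|\nabla u|^2}4-u+te^u+4e^u\|\beta_0+\dbar\eta\|^2\Big)dA ,
\]
defined on the set $\Lambda$ of pairs in $H^1(X)\times W^{1,2}(X,E)$ for which the last term is integrable. Weak critical points are smooth solutions. Indeed, the second equation and Weyl's lemma make $\alpha=e^u*_E(\beta_0+\dbar\eta)$ holomorphic, and then the first equation gives $\Delta u\in L^p$ for all $p<\infty$.

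All our uniqueness statements come from the next proposition, which is proved in Appendix 1 by direct computation.

\begin{proposition}\label{two}
Suppose that, for some $t\geq0$, the system \eqref{system} has two different solutions $(u_1,\eta_1)$ and $(u_2,\eta_2)$. Then $t=0$, and there is a holomorphic $1$-form $\omega\neq0$ whose divisor is a sum $D_++D_-$ of effective divisors such that
\[
\pm(u_2-u_1)>0\ \text{ on }\supp D_\pm,\qquad \ell=0\ \text{ on }Q(D_+)\text{ and on }Q(D_-).
\]
\end{proposition}

\begin{proposition}\label{var}
For $t>0$ the system \eqref{system} has exactly one solution $(u_t,\eta_t)$. It minimizes $F_t$ in $\Lambda$ and satisfies
\begin{equation}\label{maxpr}
te^{u_t}\leq1 .
\end{equation}
The area $\Ar(t)=\int_Xe^{u_t}dA$ is non-increasing in $t$. If $\Ar$ is bounded, then every sequence $t_k\to0^+$ has a subsequence along which $(u_{t_k},\eta_{t_k})$ converges in $C^\infty$. The limit solves \eqref{system} with $t=0$ and minimizes $F_0$ in $\Lambda$.
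\end{proposition}

\begin{proof}
We first eliminate $\eta$. For $u\in H^1(X)$, let $\alpha_u\in C_2(X)$ be defined by $\ell(\alpha)=\int_Xe^{-u}\langle\alpha,\alpha_u\rangle dA$ for all $\alpha\in C_2(X)$. Set
\begin{align*}
N(u)&=\int_Xe^{-u}\|\alpha_u\|^2dA=\max_{\alpha\in C_2(X)}\Big(2\re\ell(\alpha)-\int_Xe^{-u}\|\alpha\|^2dA\Big),\\
J_t(u)&=\int_X\Big(\frac{|\nabla u|^2}4-u+te^u\Big)dA+4N(u).
\end{align*}
For $(u,\eta)\in\Lambda$ we have $N(u)=\ell(\alpha_u)=\int_X(\beta_0+\dbar\eta)\wedge\alpha_u$, so the Cauchy-Schwarz inequality gives $J_t(u)\leq F_t(u,\eta)$. If $u$ is smooth, then $e^{-u}*_E^{-1}\alpha_u$ lies in $[\beta]$ by Serre duality. Writing it as $\beta_0+\dbar\eta$, we get $J_t(u)=F_t(u,\eta)$.

Both $\alpha_u$ and $N(u)$ are smooth functions of the Gram matrix of the product $\int_Xe^{-u}\langle\cdot,\cdot\rangle dA$ in a fixed basis of $C_2(X)$. Hence they are continuous along weakly convergent sequences in $H^1(X)$, and $N'(u)\varphi=\int_X\varphi\, e^{-u}\|\alpha_u\|^2dA$.

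For $t>0$ the functional $J_t$ is coercive, because $N\geq0$ and, by Jensen's inequality, the mean of $te^u-u$ is at least $te^{\bar u}-\bar u$, where $\bar u$ is the mean of $u$. So $J_t$ has a minimizer $u_t$, which satisfies
\begin{equation}\label{EL}
\Delta u_t+2=2te^{u_t}+8e^{-u_t}\|\alpha_{u_t}\|^2
\end{equation}
and is therefore smooth. With $\beta_0+\dbar\eta_t=e^{-u_t}*_E^{-1}\alpha_{u_t}$ we obtain a solution of \eqref{system} which minimizes $F_t$. It is the only solution by Proposition \ref{two}. In particular, $u_t$ is the only minimizer of $J_t$.

Evaluating \eqref{EL} at a maximum point of $u_t$ gives \eqref{maxpr}. Adding the inequalities $J_s(u_s)\leq J_s(u_t)$ and $J_t(u_t)\leq J_t(u_s)$ gives $(t-s)(\Ar(t)-\Ar(s))\leq0$.

Now let $\Ar$ be bounded. Then $\int_Xu_t\,dA\leq C$ by Jensen's inequality, while for $t\leq1$,
\[
\frac14\int_X|\nabla u_t|^2dA-\int_Xu_t\,dA\leq J_t(u_t)\leq J_1(0).
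\]
So $u_t$ is bounded in $H^1(X)$. Along a weakly convergent subsequence $\alpha_{u_t}$ converges, and the right-hand side of \eqref{EL} converges in every $L^p$. Elliptic estimates give the smooth convergence of $u_t$, and then of $\eta_t$. Finally we let $t\to0^+$ in \eqref{system} and in the inequality $F_t(u_t,\eta_t)\leq F_t(u,\eta)$.
\end{proof}

To describe the case of unbounded area we use the notation of \cite{TT1}:
\[
\beta_t=\beta_0+\dbar\eta_t,\quad \alpha_t=e^{u_t}*_E\beta_t,\quad e^{s_t}=\|\alpha_t\|_{L^2}^2,\quad \widehat\alpha_t=e^{-s_t/2}\alpha_t,\quad \xi_t=s_t-u_t .
\]
Along a sequence $t_k\to0^+$, a point $x$ is a \emph{blow-up point} if $\max_{B(x;r)}\xi_{t_k}\to+\infty$ for all $r>0$. Its \emph{mass} is
\[
\sigma(x)=\lim_{r\to0^+}\limsup_{k\to\infty}\ 8\int_{B(x;r)}\|\widehat\alpha_{t_k}\|^2e^{\xi_{t_k}}dA .
\]
By Proposition \ref{var}, blow-up can occur only if $\Ar(t)\to+\infty$ as $t\to0^+$. So the next result contains Theorem 3 of \cite{TT1}, without the hypothesis $n_x\leq2$.

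\begin{thm}\label{thm3}
Assume that $\Ar(t)\to+\infty$ as $t\to0^+$. Every sequence $t_k\to0^+$ has a subsequence along which the following holds, for an effective divisor $D=\sum n_xx$ with $1\leq\deg D\leq\gen-1$. The blow-up points are the points of $\supp D$, their masses are $\sigma(x)=8\pi n_x$, and
\[
\int_X\beta_0\wedge\alpha=0\qquad\text{for all }\alpha\in Q(D).
\]
If $\deg D=\gen-1$, then $\xi_{t_k}\to-\infty$ locally uniformly in $X\setminus\supp D$. If $\gen=2$, then $D$ is a Weierstrass point.
\end{thm}

\begin{thm}\label{thm4}
Under the hypotheses of Theorem \ref{thm1} or of Theorem \ref{thm2}, the pair $(u_t,\eta_t)$ converges in $C^\infty$, as $t\to0^+$, to a minimizer of $F_0$ in $\Lambda$. If $[\beta]_\PP\notin\Sig_{\gen-1}$, this limit is the only critical point of $F_0$. If $\gen=2$, it is the only critical point with $u\circ j=u$.
\end{thm}

\section{Asymptotics}

\subsection{A holomorphic frame on a disc of fixed size}

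The point of the following lemma is that no bound on $U$ or $b$ is assumed.

\begin{lemma}\label{key}
Let $U$ (real valued) and $b$ be smooth in a neighbourhood of $\overline{B_r}$, and suppose that
\[
U_{z\bar z}=2e^U|b|^2+\kappa,\qquad (e^Ub)_z=0,\qquad|\kappa|\leq\frac1{3r^2}.
\]
Then there are smooth maps $a,\chi:B_r\to\CC^2$ such that
\[
a_{\bar z}=0,\qquad\chi_{\bar z}=b\,a,\qquad\tfrac12e^{U/4}\leq|a|\leq\tfrac32e^{U/4},\qquad|\chi|\leq\tfrac32e^{-U/4}.
\]
\end{lemma}

\begin{proof}
Matrices are measured in the operator norm. Consider the unitary connection $d+\Gamma$ given by
\[
\Gamma=M\,d\bar z-M^*dz,\qquad M=\begin{pmatrix}-\frac14U_{\bar z}&-e^{U/2}b\\[2pt]0&\frac14U_{\bar z}\end{pmatrix}.
\]
Its curvature $d\Gamma+\Gamma\wedge\Gamma$ equals $R\,dz\wedge d\bar z$, where $R=M_z+(M_z)^*+[M,M^*]$ is hermitian and trace free. We compute
\[
R_{11}=-\tfrac12U_{z\bar z}+e^U|b|^2=-\tfrac12\kappa,\qquad R_{12}=-e^{-U/2}(e^Ub)_z=0 .
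\]
Hence $|R|\leq1/(6r^2)$.

Let $z=\rho e^{i\theta}$, and let $G:\overline{B_r}\to\mathrm U(2)$ be parallel transport along rays, that is, $\partial_\rho G=-\Gamma(\partial_\rho)G$ and $G(0)=I$. It is smooth, by the smooth dependence of ODEs on parameters. The form $G^{-1}dG+G^{-1}\Gamma G$ has no radial component, so it equals $P\,d\theta$, with $P=0$ at $\rho=0$. Its curvature is
\[
\partial_\rho P\,d\rho\wedge d\theta=G^{-1}RG\,dz\wedge d\bar z=-2i\rho\,G^{-1}RG\,d\rho\wedge d\theta .
\]
Therefore $|P|\leq\rho^2/(6r^2)$. Since $|\theta_{\bar z}|=1/(2\rho)$, the $d\bar z$-component $M'=G^{-1}G_{\bar z}+G^{-1}MG$ of this form satisfies $|M'|\leq1/(12r)$.

The Cauchy transform $T\varphi(z)=\frac1\pi\int_{B_r}\frac{\varphi(\zeta)}{z-\zeta}\,d^2\zeta$ acts on $C^0(\overline{B_r})$ with norm at most $4r$, and $(T\varphi)_{\bar z}=\varphi$. So $Y\mapsto T(M'Y)$ has norm at most $1/3$, and the matrix equation $Y=I-T(M'Y)$ has a solution with $|Y-I|\leq1/2$. This solution satisfies $Y_{\bar z}+M'Y=0$, and hence it is smooth in $B_r$.

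Consequently $Z=GY$ solves $Z_{\bar z}+MZ=0$, and both its rows have length between $1/2$ and $3/2$. Call the first row $e^{U/4}\chi$ and the second $e^{-U/4}a$. The two rows of the equation $Z_{\bar z}+MZ=0$ then read $\chi_{\bar z}=ba$ and $a_{\bar z}=0$.
\end{proof}

\subsection{The blow-up divisor}\label{divisor}

Assume that $\Ar(t)\to+\infty$ and let $t_k\to0^+$. We write $u_k,\beta_k,\xi_k,\dots$ for $u_{t_k},\beta_{t_k},\xi_{t_k},\dots$, and pass to subsequences without further notice. We have $m_k:=\max_Xu_k\to+\infty$.

Cover $X$ by finitely many coordinate discs $B_r$, so small that $r^2e^{2u_X}\leq2/3$ on each of them. By \eqref{local} and \eqref{maxpr}, Lemma \ref{key} applies to $(U_k,b_k)$ on each disc, for every $k$. Multiplying the resulting maps $a$ and $\chi$ by $e^{-m_k/4}$, we obtain a holomorphic map $f_k$ and a smooth map $\psi_k$, with values in $\CC^2$, such that
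\begin{gather}
\big|\,u_k-m_k-4\log|f_k|\,\big|\leq C,\label{uf}\\
(\psi_k)_{\bar z}=b_kf_k,\qquad|\psi_k|\leq Ce^{-(u_k+m_k)/4},\label{psi}
\end{gather}
with $C$ independent of $k$.

By \eqref{uf} the maps $f_k$ are uniformly bounded. By Montel's theorem, $f_k\to f$ locally uniformly on each disc. We may assume that maximum points of $u_k$ converge, and then \eqref{uf} shows that $f\not\equiv0$ on a disc containing their limit. Again by \eqref{uf}, the functions $|f|$ attached to two discs are comparable on their intersection. Since $X$ is connected, $f\not\equiv0$ on every disc. Moreover, the order $n_x\geq0$ to which the vector $f$ vanishes at a point $x$ does not depend on the disc. This defines an effective divisor $D=\sum n_xx$, and
\begin{equation}\label{away}
u_k=m_k+O(1)\quad\text{on compact subsets of }X\setminus\supp D .
\end{equation}

Next we consider the positive measures
\begin{equation}\label{mu}
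\mu_k=(\Delta u_k+2)\,dA=\big(2t_ke^{u_k}+8e^{u_k}\|\beta_k\|^2\big)dA .
\end{equation}
They have total mass $8\pi(\gen-1)$, and we may assume that $\mu_k\rightharpoonup\mu$.

\begin{lemma}\label{mass}
For every $x\in X$ we have $\mu(\{x\})=8\pi n_x$. In particular, $\deg D\leq\gen-1$.
\end{lemma}

\begin{proof}
Take a disc containing $x$, translate the coordinate so that $x=0$, and fix a small $\delta>0$. Locally $\mu_k$ is the flat Laplacian of $U_k$. So, for $0<\rho<\delta$,
\[
\int_0^{2\pi}\big(U_k(\delta e^{i\theta})-U_k(\rho e^{i\theta})\big)d\theta=\int_\rho^\delta\mu_k(B_s)\frac{ds}s .
\]
We have $\mu_k(B_s)\to\mu(B_s)$ for all but countably many $s$, and $|f|$ is comparable to $|z|^{n_x}$ on $\overline{B_\delta}$. Letting $k\to\infty$ and using \eqref{uf}, we find
\[
\int_\rho^\delta\mu(B_s)\frac{ds}s=8\pi n_x\log\frac\delta\rho+O(1),
\]
with $O(1)$ independent of $\rho$. Now divide by $\log(\delta/\rho)$ and let $\rho\to0$.
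\end{proof}

\begin{lemma}\label{orth}
The functional $\ell$ vanishes on $Q(D)$. In particular, $D\neq0$.
\end{lemma}

\begin{proof}
For $x\in\supp D$, take a disc containing $x$ and a component $f^x$ of $f$ which vanishes at $x$ to order exactly $n_x$. Let $f_k^x$ and $\psi_k^x$ be the same components of $f_k$ and $\psi_k$. Choose small disjoint closed discs $\Omega_x$ centred at the points $x$, such that $f^x$ has no other zero in $\Omega_x$. By Hurwitz's theorem, for large $k$ the zeros of the functions $f_k^x$ in the discs $\Omega_x$ form a divisor $D_k$ with $\deg D_k=\deg D$, and $D_k\to D$.

Let $\alpha\in Q(D)$. By Lemma \ref{approx}(a) there are $\alpha_k'\in Q(D_k)$ with $\alpha_k'\to\alpha$. Write $\alpha_k'=h_k\,dz^2$ in $\Omega_x$. There $h_k/f_k^x$ is holomorphic, so \eqref{psi} gives $\beta_k\wedge\alpha_k'=d\big(\psi_k^x\,(h_k/f_k^x)\,dz\big)$. By Stokes' theorem,
\[
\ell(\alpha_k')=\int_{X\setminus\bigcup\Omega_x}\beta_k\wedge\alpha_k'+\sum_{x\in\supp D}\oint_{\partial\Omega_x}\psi_k^x\,\frac{h_k}{f_k^x}\,dz .
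\]
The first integral is $O(e^{-m_k/2})$, by \eqref{away}, the Cauchy-Schwarz inequality and the bound $\int_Xe^{u_k}\|\beta_k\|^2dA\leq\pi(\gen-1)$ from \eqref{mu}. On $\partial\Omega_x$ the quotient $h_k/f_k^x$ is bounded, and $\psi_k^x=O(e^{-m_k/2})$ by \eqref{psi} and \eqref{away}. Since $m_k\to+\infty$, we conclude that $\ell(\alpha)=\lim\ell(\alpha_k')=0$.

Finally $D\neq0$, because $Q(0)=C_2(X)$ and $\ell\neq0$.
\end{proof}

\section{The proof of Theorems \ref{thm1}, \ref{thm2}, \ref{thm3} and \ref{thm4}}

When $\gen=2$ we have $\|\alpha\|\circ j=\|\alpha\|$ for all $\alpha\in C_2(X)$. Hence $N(u\circ j)=N(u)$ and $J_t(u\circ j)=J_t(u)$. As the minimizer of $J_t$ is unique,
\begin{equation}\label{sym}
u_t\circ j=u_t\qquad(\gen=2,\ t>0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $D$ be the divisor of Section \ref{divisor}. Lemmas \ref{mass} and \ref{orth} give the bounds on its degree and the orthogonality. If $\gen=2$, then $D$ is the only atom of $\mu$, so it is fixed by $j$ in view of \eqref{sym}.

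It remains to translate into the language of $\xi_k$. We have
\[
e^{s_k}=\int_Xe^{2u_k}\|\beta_k\|^2dA\leq\pi(\gen-1)e^{m_k}.
\]
So, by \eqref{away}, $\xi_k=s_k-m_k+O(1)$ is bounded above on compact subsets of $X\setminus\supp D$. The measure $8\|\widehat\alpha_k\|^2e^{\xi_k}dA=8e^{u_k}\|\beta_k\|^2dA$ differs from $\mu_k$ by the density $2t_ke^{u_k}\leq2$. Hence $\sigma(x)=\mu(\{x\})=8\pi n_x$. Since $\|\widehat\alpha_k\|$ is uniformly bounded, every point of positive mass is a blow-up point.

If $\deg D=\gen-1$, then $\mu$ is carried by $\supp D$. On a closed disc $K$ which avoids $\supp D$ we then have $e^{s_k-m_k}\int_K\|\widehat\alpha_k\|^2dA\to0$. The integral is bounded away from zero, since all norms on $C_2(X)$ are equivalent. Thus $s_k-m_k\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm4} when ${[\beta]_\PP\notin\Sig_{\gen-1}}$]
By Lemma \ref{approx}(b), there is no effective divisor $D$ of degree at most $\gen-1$ such that $\ell$ vanishes on $Q(D)$. So $\Ar$ is bounded by Theorem \ref{thm3}, and Proposition \ref{var} provides a solution for $t=0$ which minimizes $F_0$.

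If there were two solutions, Proposition \ref{two} would give divisors $D_\pm$ with $\deg D_++\deg D_-=2\gen-2$ and $\ell=0$ on $Q(D_\pm)$. One of them has degree at most $\gen-1$, a contradiction. Hence the solution is unique, and the whole family $(u_t,\eta_t)$ converges to it.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm4} when $\gen=2$]
If $\Ar$ were unbounded, Theorem \ref{thm3} would give a Weierstrass point $q$ with $\ell=0$ on $Q(q)$, that is, $[\beta]_\PP=\tau(q)$. This is excluded. So Proposition \ref{var} applies, and by \eqref{sym} every limit of $(u_t,\eta_t)$ is a minimizing solution with $u\circ j=u$.

Suppose that two different solutions exist, and let $D_\pm$ be as in Proposition \ref{two}. Both divisors are nonzero, since $\ell\neq0$. Their sum is the divisor of a holomorphic $1$-form, so $D_+=p$ and $D_-=j(p)$ for some $p$. Then $u_2-u_1$ has opposite signs at $p$ and $j(p)$, and $u_1$, $u_2$ cannot both be $j$-invariant. Hence the $j$-invariant solution is unique, and the whole family converges to it.

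Part (i) of Theorem \ref{thm1} is the case $\gen=2$ of Theorem \ref{thm2}. Part (ii) is Proposition \ref{family} below.
\end{proof}

\section{Appendix}

\subsection{Appendix 1: comparison of two solutions}

\begin{proof}[Proof of Proposition \ref{two}]
Let $(U_i,b_i)$, $i=1,2$, be the local expressions of the two solutions. Write $\eta_2-\eta_1=\zeta\,\partial_z$, so that $\zeta_{\bar z}=b_2-b_1$, and set
\[
\phi=u_2-u_1,\qquad W=\tfrac12(U_1+U_2),\qquad q_i=e^{U_i}\bar b_i,\qquad\nabla=\partial_z+W_z .
\]
As $e^W|dz|^2$ is a metric on $X$, the function
\[
\Theta=2\cosh\tfrac\phi2+e^W|\zeta|^2
\]
is globally defined. From \eqref{local} we get:
\begin{align*}
\phi_{z\bar z}&=2e^W\big(e^{\phi/2}|b_2|^2-e^{-\phi/2}|b_1|^2\big)+te^W\sinh\tfrac\phi2,\\
W_{z\bar z}&=e^{U_1}|b_1|^2+e^{U_2}|b_2|^2+\tfrac t2e^W\cosh\tfrac\phi2,\\
\nabla\zeta_{\bar z}&=\nabla b_2-\nabla b_1=-\tfrac12\phi_z(b_1+b_2).
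\end{align*}
We substitute these into
\begin{align*}
\big(2\cosh\tfrac\phi2\big)_{z\bar z}&=\tfrac12\cosh\tfrac\phi2\,|\phi_z|^2+\sinh\tfrac\phi2\,\phi_{z\bar z},\\
\big(e^W|\zeta|^2\big)_{z\bar z}&=e^W\big(|\nabla\zeta|^2+|b_2-b_1|^2+W_{z\bar z}|\zeta|^2+2\re(\bar\zeta\,\nabla\zeta_{\bar z})\big).
\end{align*}
The terms which contain only $b_1$ and $b_2$ add up to $e^W|e^{\phi/2}b_2-e^{-\phi/2}b_1|^2=e^{-W}|q_2-q_1|^2$. Completing the remaining squares, we obtain:
\begin{equation}\label{identity}
\begin{split}
\Theta_{z\bar z}={}&e^W|\nabla\zeta|^2+e^{-W}|q_2-q_1|^2+e^{\phi/2}\big|\tfrac12\phi_z-\zeta q_1\big|^2+e^{-\phi/2}\big|\tfrac12\phi_z-\zeta q_2\big|^2\\
&+te^W\big(\sinh^2\tfrac\phi2+\tfrac12e^W\cosh\tfrac\phi2\,|\zeta|^2\big).
\end{split}
\end{equation}
Thus $\Theta$ is subharmonic on the closed surface $X$. So it is constant, and each term in \eqref{identity} vanishes. If $t>0$, the last term gives $\phi=0$ and $\zeta=0$, which is excluded. Hence $t=0$.

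Put $w=e^W\bar\zeta$. Since $\nabla\zeta=0$, the form $\omega=w\,dz$ is a holomorphic $1$-form on $X$. If $\omega=0$, then $\eta_1=\eta_2$ and $b_1=b_2$. In that case $q_1=q_2$ forces $\phi=0$ off the zeros of the holomorphic function $q_1\not\equiv0$, hence everywhere, which is again excluded. So $\omega\neq0$, and $\Theta=\lambda+\lambda^{-1}$ for a constant $\lambda>1$.

Let $y=e^{\phi/2}$. The definition of $\Theta$ and the equation $\frac12\phi_z=\zeta q_1$ become
\begin{equation}\label{y}
(\lambda-y)(y-\lambda^{-1})=ye^{-W}|w|^2,\qquad y_{\bar z}=w\,b_1 .
\end{equation}
So at each zero of $\omega$ we have either $y=\lambda$ or $y=\lambda^{-1}$. We split $\dv\omega=D_++D_-$ accordingly, so that $\pm\phi>0$ on $\supp D_\pm$.

By the first equation in \eqref{y}, the function $(y-\lambda)/w$ is smooth near $\supp D_+$. Hence, for $\alpha\in Q(D_-)$, the $(1,0)$-form $(y-\lambda)\,\alpha/\omega$ is smooth on all of $X$. By the second equation, its differential is $(\beta_0+\dbar\eta_1)\wedge\alpha$. Stokes' theorem gives $\ell(\alpha)=0$. The same argument with $y-\lambda^{-1}$ applies to $\alpha\in Q(D_+)$.
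\end{proof}

\subsection{Appendix 2: explicit solutions in genus two}

Let $\gen=2$ and let $p\in X$ with $j(p)\neq p$. Take a holomorphic $1$-form $\omega=w\,dz$ with divisor $p+j(p)$, and a real solution $v$ of $\Delta v=4\pi(\delta_p-\delta_{j(p)})$. The function $v+v\circ j$ is harmonic on $X$, hence constant, so we may assume that $v\circ j=-v$. For $s\in\RR$ we define:
\[
g_s=4\cosh^2\!\Big(\frac{v+s}2\Big)|\omega|^2,\qquad y_s=\frac{e^{v+s}}{1+e^{v+s}},\qquad\gamma_s=\frac{(y_s)_{\bar z}}{w}\,d\bar z\otimes\partial_z .
\]

\begin{proposition}\label{family}
Suppose that $[\beta]_\PP=\tau(p)$. After multiplying $\omega$ by a suitable constant, we have $\gamma_s\in[\beta]$ for all $s$, and $e^ug_X=g_s$, $\beta_0+\dbar\eta=\gamma_s$ defines a solution of \eqref{system} with $t=0$. The metrics $g_s$, $s\geq0$, have pairwise different areas.
\end{proposition}

\begin{proof}
The function $e^{v}/|w|^2$ is smooth and positive near $p$, and so is $e^{-v}/|w|^2$ near $j(p)$. Therefore $g_s=(2+e^{v+s}+e^{-v-s})|\omega|^2$ is a smooth metric on $X$. Also, $y_s/w$ is smooth near $p$ and $(y_s-1)/w$ is smooth near $j(p)$, so $\gamma_s$ is smooth.

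Away from $p$ and $j(p)$ the functions $v$ and $\log|w|$ are harmonic. With $g_s=e^U|dz|^2$ and $b=(y_s)_{\bar z}/w$ we find there:
\[
e^Ub=\bar w\,v_{\bar z},\qquad U_{z\bar z}=\frac{|v_z|^2}{2\cosh^2\frac{v+s}2}=2e^U|b|^2 .
\]
Since $\bar w\,v_{\bar z}$ is antiholomorphic, \eqref{local} holds with $t=0$, and by continuity it holds on all of $X$.

For $\alpha\in C_2(X)$ we have $\gamma_s\wedge\alpha=d(y_s\,\alpha/\omega)$ away from the two points, while $y_s(p)=0$ and $y_s(j(p))=1$. By Stokes' theorem and the residue theorem,
\[
\int_X\gamma_s\wedge\alpha=-2\pi i\Res_{j(p)}\frac\alpha\omega=2\pi i\Res_p\frac\alpha\omega .
\]
This functional does not depend on $s$, and it is a nonzero multiple of the evaluation at $p$. After rescaling $\omega$ it equals $\ell$, and so $\gamma_s\in[\beta]$.

Finally $j^*g_s=g_{-s}$, so the area of $g_s$ has the form $c_0+c_1\cosh s$, with $c_1>0$.
\end{proof}

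The metric $g_0$ is $j$-invariant. By Theorem \ref{thm4}, it is therefore the member of this family which arises as the limit of the (CMC) $c$-immersions, as $|c|\to1^-$.

\end{document}
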